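# A short proof of the Conti–Szymański invertibility criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti and Szymański gave five equivalent conditions expressing that a localized endomorphism of the Cuntz algebra has a localized inverse. We prove their theorem in full from one observation: an element lies in the range of an endomorphism exactly when its matrix entries do. The same observation lowers their bound on the level of the inverse from $n^{2(k-1)}$ to $2n^{k-1}-1$, which is optimal for $k=2$.

## 1. The theorem

Let $n\ge2$. The Cuntz algebra $\mathcal O_n$ is generated by $S_1,\dots,S_n$ with $S_i^*S_j=\delta_{ij}1$ and $\sum_iS_iS_i^*=1$. We use two standard facts [7, 8]:

* Each unitary $u\in\mathcal O_n$ defines a unital $*$-endomorphism $\lambda_u$ by $\lambda_u(S_i)=u^*S_i$.
* $\mathcal O_n$ is simple, so $\lambda_u$ is injective.

For a word $\alpha=\alpha_1\cdots\alpha_r$ write $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_r}$. Put
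$$\mathcal F^r=\operatorname{span}\{S_\alpha S_\beta^*:|\alpha|=|\beta|=r\}\cong M_{n^r},\qquad \varphi(x)=\sum_iS_ixS_i^*.$$
Then $\mathbb C1=\mathcal F^0\subset\mathcal F^1\subset\cdots$. The endomorphism $\lambda_u$ is *localized* if $u$ lies in some $\mathcal F^r$.

Fix $k\ge1$ and a unitary $u\in\mathcal F^k$, and write $\lambda=\lambda_u$. Following [1], define:

* $w_m=\varphi^m(u)\cdots\varphi(u)u$;
* $a_{ij}(x)=S_i^*uxu^*S_j=\lambda(S_i)^*x\lambda(S_j)$ for $x\in\mathcal O_n$;
* $\Xi_0=\mathcal F^{k-1}$, $\ \Xi_{r+1}=\sum_{i,j}a_{ij}(\Xi_r)$, and $\Xi_u=\bigcap_r\Xi_r$;
* $B_u$, the set of elements of $\mathcal F^{k-1}$ commuting with $\varphi^m(u)$ for $0\le m\le k-2$;
* $A_u$, the ring (no unit adjoined) generated by the maps that the $a_{ij}$ induce on $\mathcal F^{k-1}/B_u$.

**Theorem 1** (Conti–Szymański [1, Theorem 3.2]). *The following are equivalent.*

1. *$\lambda_u$ is invertible with localized inverse.*
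2. *The sequence $(w_mu^*w_m^*)_{m\ge1}$ is eventually constant.*
3. *$A_u$ is nilpotent.*
4. *$\Xi_u\subseteq B_u$.*
5. *$\Xi_u=\mathbb C1$.*

### Earlier proofs

The proof in [1] builds on work of Szymański [6] and Conti–Pinzari [5]. It has three substantial steps.

* For (1)⇒(3), it expands $w_mbw_m^*$, with $b\in\mathcal F^{k-1}$, in matrix units and identifies the coefficients with iterated products of the $a_{ij}$.
* For (3)⇒(1), it uses that expansion to prove that $w_mbw_m^*$ stabilizes. A second computation then shows that $w_mu^*w_m^*$ stabilizes.
* For (4)⇒(5), it compares three expressions for $\Xi_u$ to obtain $\Xi_u=\sum_{i,j}S_i^*\Xi_uS_j$.

The first two steps form [1, Lemma 3.1], which is written for permutation unitaries and then adapted to the general case. As noted in [1], (1)⇒(5) also follows from [5, Proposition 6.1].

Conti, Hong and Szymański extended the criterion to graph algebras along the same lines [2, Theorem 5.1], and restated it in the survey [3]. For permutation unitaries there are later graph-theoretic criteria [9, 10]. For general unitaries I know of no simpler proof than those in [1, 2].

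### What is new

We replace all three steps by Lemma 2, whose proof consists of two identities. Read forwards, the lemma gives (1)⇒(5). Read backwards, it gives (4)⇒(1). The expansion formula and both stabilization computations disappear, and (4)⇒(5) needs no argument of its own.

The easy equivalences (1)⇔(2) and (3)⇔(4) are proved essentially as in [1]. The identities behind Lemma 2 are the familiar isomorphism $\mathcal O_n\cong M_n(\mathcal O_n)$, written with the isometries $\lambda(S_i)$. The forward half of the lemma appears for the diagonal subalgebra in [4, §3.4], where sufficiency of the resulting criterion is still proved by stabilization. The simplification comes from using the backward half as well.

Section 2 contains the whole proof and uses nothing from [1]. Section 3 gives two further consequences of the lemma, which are not needed for Theorem 1.

## 2. The proof

### Routine facts

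These facts are common to the earlier proofs. They include the check that $A_u$ is well defined.

The Cuntz relations give $S_ix=\varphi(x)S_i$ and $xS_i^*=S_i^*\varphi(x)$. Hence $\lambda(S_\alpha)=w_m^*S_\alpha$ when $|\alpha|=m+1$, and so
$$\lambda(x)=w_m^*xw_m\qquad(x\in\mathcal F^{m+1}).\tag{A}$$

The same relations show that $\mathcal F^{k-1}$ commutes with $\varphi^m(u)$ for $m\ge k-1$. So every $b\in B_u$ commutes with $\varphi^m(u)$ for all $m\ge0$.

Clearly $a_{ij}(\mathcal F^k)\subseteq\mathcal F^{k-1}$ and $a_{ii}(1)=1$. Thus the finite-dimensional spaces $\Xi_r$ contain $1$ and decrease, and $\Xi_r=\Xi_u$ for large $r$. For $b\in B_u$, the element $a_{ij}(b)=S_i^*bS_j$ commutes with $\varphi^m(u)$ because $b$ commutes with $\varphi^{m+1}(u)$. So $a_{ij}(B_u)\subseteq B_u$.

### The lemma

Put $R_r=\lambda(\mathcal F^r)$.

**Lemma 2.** *For $x\in\mathcal O_n$ and $r\ge0$,*
$$x\in R_{r+1}\iff a_{ij}(x)\in R_r\ \text{ for all } i,j.$$

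*Proof.* We have
$$a_{ij}(\lambda(y))=\lambda(S_i^*yS_j),\qquad x=\sum_{i,j}\lambda(S_i)\,a_{ij}(x)\,\lambda(S_j)^*.\tag{B}$$
The first identity gives ⇒, since $S_i^*\mathcal F^{r+1}S_j\subseteq\mathcal F^r$. The second gives ⇐, since $S_i\mathcal F^rS_j^*\subseteq\mathcal F^{r+1}$. ∎

### Proof of Theorem 1

Consider the auxiliary condition

(0) $\ u^*=\lambda(v)$ for some $v\in\bigcup_r\mathcal F^r$.

**(0)⇔(1).** For a unitary $v$ we have $\lambda\lambda_v(S_i)=\lambda(v)^*u^*S_i$. So $\lambda\lambda_v=\mathrm{id}$ if and only if $\lambda(v)=u^*$. Since $\lambda$ is injective, any solution $v$ of this equation is unitary, and $\lambda\lambda_v=\mathrm{id}$ means that $\lambda_v=\lambda^{-1}$.

**(0)⇔(2).** By (A), an element $v\in\bigcup_r\mathcal F^r$ satisfies $\lambda(v)=u^*$ if and only if $v=w_mu^*w_m^*$ for all large $m$. Every term of this sequence lies in $\bigcup_r\mathcal F^r$.

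**(3)⇔(4).** By definition, $A_u^r=0$ if and only if $\Xi_r\subseteq B_u$.

**(1)⇒(5).** By (A) applied to the localized endomorphism $\lambda^{-1}$, we have $\lambda^{-1}(\mathcal F^{k-1})\subseteq\mathcal F^r$ for some $r$. That is, $\Xi_0\subseteq R_r$. Applying Lemma 2 forwards $r$ times gives $\Xi_r\subseteq R_0=\mathbb C1$.

**(5)⇒(4).** This holds because $1\in B_u$.

**(4)⇒(0).** By (A), $\lambda$ fixes $B_u$ pointwise. Hence $\Xi_r\subseteq B_u\subseteq R_{k-1}$ for some $r$. Applying Lemma 2 backwards $r$ times gives $\Xi_0\subseteq R_{k-1+r}$. All the $a_{ij}(u^*)$ lie in $\Xi_0$, so one more application gives $u^*\in R_{k+r}$. ∎

In [3] the ring $A_u$ is defined on $\mathcal F^{k-1}/\mathbb C1$ instead. Nilpotency of that ring is a restatement of (5), so that version is proved too.

## 3. Two further consequences

When $k=2$ we identify $\mathcal F^1$ with $M_n$, and $\mathcal F^2$ with $M_n\otimes M_n$ through $x\varphi(y)\leftrightarrow x\otimes y$. With $e_{ij}=S_iS_j^*$ we then have
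$$u(x\otimes1)u^*=\sum_{i,j}e_{ij}\otimes a_{ij}(x)\quad(x\in M_n),\qquad u^*=\sum_{i,j}e_{ij}\otimes a_{ij}(u^*).\tag{C}$$

### 3.1 The level of the inverse

Let $d=n^{k-1}$. By [1, Corollary 3.3], a localized inverse is induced by a unitary in $\mathcal F^{d^2}$, and [1] asks whether this bound can be improved. A similar quadratic bound is known for the memory depth of strictly forgetful quantum channels [11]. The bound in [1] counts the steps in a chain of subspaces. Lemma 2 provides a chain of $*$-algebras, and such chains are much shorter.

**Proposition 3.** *If the conditions of Theorem 1 hold, then $\Xi_{2d-2}=\mathbb C1$, and $\lambda_u^{-1}=\lambda_v$ with $v\in\mathcal F^{2d-1}$. For $k=2$ and every $n\ge2$, there is such a $u$ with $v\notin\mathcal F^{2d-2}$.*

*Proof of the bound.* We first recall why a strictly increasing chain of unital $*$-subalgebras of $M_d$ has at most $2d-2$ steps. For $C\cong\bigoplus_iM_{d_i}$ put $\nu(C)=\sum_i(2d_i-1)$. Suppose that $C\subseteq D$ is a unital inclusion with multiplicity matrix $(m_{ij})$. The blocks of $D$ have sizes $\sum_im_{ij}d_i$, so
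$$\nu(D)=\sum_{i,j}m_{ij}(2d_i-1)+\sum_j\Big(\sum_im_{ij}-1\Big).$$
No row or column of $(m_{ij})$ vanishes, so $\nu(D)\ge\nu(C)$. Equality forces $(m_{ij})$ to be a permutation matrix, that is, $C=D$. Since $\nu(\mathbb C1)=1$ and $\nu(M_d)=2d-1$, the claim follows.

Now consider the increasing chain of unital $*$-algebras $C_r=\mathcal F^{k-1}\cap R_r$. By Lemma 2,
$$C_{r+1}=\{x\in\mathcal F^{k-1}:a_{ij}(x)\in C_r\text{ for all }i,j\}.$$
So the chain is constant as soon as two consecutive terms agree. It reaches $\mathcal F^{k-1}\cong M_d$, by the proof of (1)⇒(5). Therefore $\mathcal F^{k-1}\subseteq R_{2d-2}$. Lemma 2 now gives $\Xi_{2d-2}=\mathbb C1$ and $u^*\in R_{2d-1}$.

*Proof of optimality.* Let $k=2$ and $p=2n-2$. Take a chain of $*$-algebras $E_0\subset E_1\subset\dots\subset E_p$ of the form
$$\mathbb C\subset\mathbb C^2\subset\dots\subset\mathbb C^n\subset M_2\oplus\mathbb C^{n-2}\subset\dots\subset M_n .$$
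It has the maximal length, so no $*$-algebra lies strictly between consecutive terms.

For $1\le r\le p$ choose a projection $q_r\in E_r\setminus E_{r-1}$. For $1\le r<p$ choose a unitary $z_r\in M_n$ that commutes with $E_r$ but not with all of $E_{r+1}$. This is possible by the double commutant theorem. Put $z_p=-1$ and
$$u_r=z_r\otimes q_r+1\otimes(1-q_r)\in M_n\otimes E_r,\qquad u=u_1u_2\cdots u_p .$$

If $x\in E_{r+1}$, then $x\otimes1$ commutes with $u_s$ for all $s>r$. Thus
$$u(x\otimes1)u^*=(u_1\cdots u_r)(x\otimes1)(u_1\cdots u_r)^*\in M_n\otimes E_r .$$
By (C), $a_{ij}(E_{r+1})\subseteq E_r$. Hence (5) holds, and Lemma 2 gives $E_r\subseteq R_r$ for all $r\le p$.

We show by induction that $E_{r+1}\cap R_r=E_r$ for $0\le r<p$. The case $r=0$ is clear. For $r\ge1$, take $x\in E_{r+1}$ not commuting with $z_r$. Then
$$u_r(x\otimes1)u_r^*=x\otimes1+(z_rxz_r^*-x)\otimes q_r\notin M_n\otimes E_{r-1}.$$
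This remains true after conjugation by $u_1\cdots u_{r-1}\in M_n\otimes E_{r-1}$. So some $a_{ij}(x)$ lies in $E_r\setminus E_{r-1}$, and hence outside $R_{r-1}$ by the induction hypothesis. By Lemma 2, $x\notin R_r$. Thus $E_r\subseteq E_{r+1}\cap R_r\subsetneq E_{r+1}$, and maximality of the chain completes the induction.

In particular, $M_n\cap R_{p-1}=E_{p-1}$. The algebra $M_n\otimes E_{p-1}$ contains $u_1,\dots,u_{p-1}$ but not $u_p$, so it does not contain $u^*$. By (C), some $a_{ij}(u^*)$ lies outside $R_{p-1}$. Hence $u^*\notin R_p$, that is, $v\notin\mathcal F^{2n-2}$. ∎

I make no claim of optimality for $k\ge3$.

### 3.2 The words "with localized inverse" are needed

The next example is suggested by Kretschmann and Werner's treatment of forgetful quantum channels, and in particular by their partial flip [12].

**Proposition 4.** *Let $P\in M_n\otimes M_n$ be the flip, and let $u=\cos\theta\,1+\mathrm i\sin\theta\,P$ with $0<\theta<1/(2n^2)$. Then $\lambda_u$ is an automorphism whose inverse is not localized.*

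*Proof.* Let $\delta(x)$ be the distance from $x$ to the closed subalgebra $\lambda(\mathcal O_n)$. Let $c$ be the maximum of $\delta$ on the unit ball of $\mathcal F^1$. For $y\in\mathcal F^2$, the second identity in (B) gives
$$\delta(y)\le\sum_{i,j}\delta(a_{ij}(y))\le n^2c\,\|y\|.$$
For $x$ in the unit ball of $\mathcal F^1$ we have $\lambda(x)=u^*xu$. Since $\|u-1\|\le\theta$,
$$\delta(x)=\delta(x-u^*xu)\le2\theta n^2c.$$
As $2\theta n^2<1$, this forces $c=0$. Hence $\delta(u)=0$. So $u$, and with it each $S_i=u\lambda(S_i)$, lies in the range of $\lambda$. Thus $\lambda$ is an automorphism.

On the other hand,
$$u(x\otimes1)u^*=\cos^2\theta\,(x\otimes1)+\sin^2\theta\,(1\otimes x)+\mathrm i\sin\theta\cos\theta\,[P,x\otimes1].$$
Taking the trace over the first factor kills the commutator, and (C) gives
$$\sum_ja_{jj}(x)=\cos^2\theta\,\operatorname{Tr}(x)\,1+n\sin^2\theta\;x .$$
Therefore $\Xi_1=\Xi_0$, so $\Xi_u=M_n$ and (5) fails. By Theorem 1 the inverse is not localized. ∎
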